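\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Rist}{\operatorname{Rist}}
\newcommand{\at}{\mathbin{@}}

\begin{document}

\title[Branch Groups with Prescribed Congruence Kernels]{Finitely Generated Branch Groups with Prescribed Congruence Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse of the congruence subgroup problem for branch groups. The profinite completion of a finitely generated just infinite branch group whose closure is not virtually prosolvable is described by a tower of wreath products. We prove that, conversely, every such tower satisfying a growth condition is realized by a finitely generated just infinite branch group. It follows that, for each $d\ge 5$, every finite group is the congruence kernel of a finitely generated branch group on the $d$-regular tree, and that a congruence kernel can be two-generated and contain every second countable profinite group. Further, the retracts of rigid kernels of finitely generated branch groups are precisely the second countable profinite groups.
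\end{abstract}

\maketitle

\section{Introduction}

Branch groups act on rooted trees and have a subgroup structure that imitates the tree. They are a source of groups with unusual finiteness and growth properties, and they form one of the classes into which just infinite groups divide \cite{BGS,Grigorchuk,Wilson}. As they are residually finite, a basic task is to determine their finite quotients.

A branch group $G$ has three natural completions. These are the profinite completion $\widehat G$, the completion $\widetilde G$ along the rigid level stabilizers, and the closure $\overline G$ in the automorphism group of the tree. The kernels of $\widehat G\to\overline G$, $\widehat G\to\widetilde G$ and $\widetilde G\to\overline G$ are called the congruence kernel, the branch kernel and the rigid kernel, respectively. The congruence subgroup problem, as posed by Bartholdi, Siegenthaler and Zalesskii \cite{BSZ}, is to compute them. Garrido \cite{Garrido} showed that the answer does not depend on the choice of branch action.

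The branch kernel is always abelian, and the rigid kernel of a self-similar regular branch group has finite exponent \cite{BSZ}. Beyond this, the subject has advanced through examples. Pervova \cite{Pervova} found the first nontrivial congruence kernels. The rigid kernel of the Hanoi towers group is the Klein four-group \cite{BSZ}, and further nontrivial rigid kernels were found by Skipper \cite{Skipper}. Garrido and \v{S}uni\'c \cite{GS} obtained infinite elementary abelian rigid kernels. Saha and Krishna \cite{SK} showed that the non-contracting branch groups $G_d$, for odd $d\ge3$, have abelian rigid kernels containing elements of infinite order. All the rigid kernels computed in these works are abelian.

These examples lead to the inverse problem: which maps $\widehat G\to\widetilde G\to\overline G$, and hence which kernels, occur for finitely generated branch groups? The closest earlier results concern the case of trivial kernels. Neumann \cite{Neumann} and Segal \cite{Segal} realized iterated wreath products of suitable simple groups as profinite completions of finitely generated branch groups. For the analogous question on Cartesian products of finite simple groups, see Kassabov and Nikolov \cite{KN}.

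In this paper, we solve the inverse problem for just infinite groups whose closure is not virtually prosolvable, subject to one growth condition. In Section \ref{sec_tower}, we show that the profinite completion of every such group is the top of what we call a perfect branch tower (cf. Proposition \ref{necessary}). In Section \ref{sec_construction}, we prove the converse for all perfect towers whose local data grow subpolynomially, along a subsequence, in the size of the levels (cf. Theorem \ref{main}). The tower is not required to split, or to act faithfully on the tree.

In Section \ref{sec_kernels}, we apply this theorem. Let $\mathcal G$ be a closed, self-similar, regular branch group that is finitely generated and just infinite as a profinite group, and is not virtually prosolvable. Examples are the iterated wreath product of $\Alt(d)$ for $d\ge5$, and the closure of $G_d$ for odd $d\ge5$. We show that every finite group is the congruence kernel of a finitely generated branch group with closure $\mathcal G$ (cf. Corollary \ref{finite}). In particular, $\mathcal G$ is itself the profinite completion of a finitely generated branch group. With the same closure, the kernel can be a two-generated group containing every second countable profinite group (cf. Corollary \ref{universal}). Finally, if the tree is allowed to vary, then every second countable profinite group is a retract of a rigid kernel (cf. Theorem \ref{retract}).

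Thus rigid kernels of finitely generated branch groups need not be abelian or even satisfy a law, and the closure of a group says very little about its kernel. Our method does not cover virtually prosolvable closures, so it says nothing about the binary tree. We do not know whether the growth condition can be dropped, and we do not claim that the groups constructed are self-similar.

Several ingredients are borrowed. Towers are a level-dependent form of the branch structures of \cite{BGS} and the symbolic portraits of \cite{GS}. Isolating a commutator by overlapping two sparse supports is the device of \cite{Neumann,Segal,Wilson}. Spreading a product of commutators over disjoint supports is in the spirit of \cite{BIP}, and Lemma \ref{abert} is an argument of Ab\'ert \cite{Abert}. The main new point is Proposition \ref{step}, which carries a finite system of commutator equations down the tree while keeping the number of unknowns small.

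\section{Preliminaries}

In this section, we fix the notation and state two known results. For background, see \cite{BGS,BSZ}.

Let $X_0,X_1,\ldots$ be finite sets, each with at least two elements. For $m\le n$, put $L_{m,n}=X_m\times\cdots\times X_{n-1}$, and let $T_m$ be the rooted tree with levels $L_{m,n}$, $n\ge m$. We write $T=T_0$ and $L_n=L_{0,n}$. If all the $X_n$ equal $X=\{1,\ldots,d\}$, then $T$ is the $d$-regular tree.

Maps are composed from left to right, so that $gh(w)=h(g(w))$. We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and $H'$ is the commutator subgroup of $H$. For a finite set $L$, an element $g$ of $H\wr\Sym(L)$ consists of a permutation of $L$ and \emph{sections} $g|_w\in H$, for $w\in L$, with $(gh)|_w=g|_w\,h|_{g(w)}$. For $\Sigma\subseteq L$, we write $H^\Sigma$ for the group of elements of the base group that are supported in $\Sigma$. The element of the base group with section $s$ at $w$ and trivial sections elsewhere is denoted by $s\at w$. Note that $(s\at w)^g=s^{g|_w}\at g(w)$.

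For $G\le\Aut(T)$, the rigid stabilizer $\Rist_G(v)$ consists of the elements of $G$ that move only vertices below $v$, and $\Rist_G(\widehat n)=\prod_{v\in L_n}\Rist_G(v)$. The group $G$ is a \emph{branch group} if it is transitive on every level and every $\Rist_G(\widehat n)$ has finite index. Its branch kernel is the intersection of the closures of the groups $\Rist_G(\widehat n)$ in $\widehat G$. It has the \emph{congruence subgroup property} if its congruence kernel is trivial. An infinite group is \emph{just infinite} if all its proper quotients are finite. On a regular tree, $G$ is \emph{self-similar} if $G\le G\wr\Sym(X)$. A level-transitive self-similar group is \emph{regular branch} if it has a subgroup $J$ of finite index with $J^X\le J$.

For profinite groups, homomorphisms are continuous and generation is topological. We write $\delta(E)$ for the least number of generators of $E$. A profinite group is \emph{perfect} if all its finite quotients are perfect. The \emph{prosolvable residual} of $E$ is the intersection of the open normal subgroups with solvable quotient. It is perfect and contains every perfect closed subgroup of $E$.

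\begin{lemma}[cf. \cite{Grigorchuk}]\label{double}
Let $J\le H$, and let $M\le H\wr\Sym(L)$ be normalized by $J\at v$. If some $g\in M$ moves $v$, then $J'\at v\le M$.
\end{lemma}

\begin{proof}
For $a,b\in J\at v$, the element $a^g$ is supported at $g(v)$, so it commutes with $a$ and $b$. Hence $[a^{-1},b]=[[a,g],b]\in M$.
\end{proof}

\begin{theorem}[{\cite[Theorem 1.6]{NS}}]\label{width}
There is a positive integer $\gamma$ such that, in every finite group generated by $k\ge1$ elements, each element of the commutator subgroup is a product of $\gamma k^3$ commutators.
\end{theorem}

\section{Branch Towers}\label{sec_tower}

In this section, we define towers and show that they describe profinite completions of branch groups.

A \emph{branch tower} over $T$ consists of profinite groups $E_n$ ($n\ge0$), open normal subgroups $R_n$ of $E_n$, and embeddings $E_n\le E_{n+1}\wr\Sym(X_n)$. Iterating the embeddings gives $E_m\le E_n\wr\Sym(L_{m,n})$, and hence an action of $E_m$ on $T_m$. We require the following.
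\begin{enumerate}[(T1)]
\item $R_{n+1}^{X_n}\le R_n$, for all $n$.
\item $E_m$ is transitive on every level of $T_m$, for all $m$.
\item For each $m$, the groups $R_m(n)=R_n^{L_{m,n}}$ have trivial intersection.
\end{enumerate}
By (T1) and (T3), the groups $R_m(n)$ form a base of open normal subgroups of $E_m$. Put $Q_n=E_n/R_n$, so that
$$E_m/R_m(n)\le Q_n\wr\Sym(L_{m,n}).$$
The action on the tree need not be faithful. We put
$$C=\ker\big(E_0\to\Aut(T)\big),\qquad B=\bigcap_{n\ge0}\ \prod_{v\in L_n}\big(E_0\cap (E_n\at v)\big).$$
The products in the definition of $B$ decrease with $n$, and $B\le C$.

The tower is \emph{perfect} if every $R_n$ is perfect. It is \emph{slow} if
$$\liminf_{n\to\infty}\frac{\log\kappa_n}{\log|L_n|}=0,\qquad\text{where }\kappa_n=\delta(E_n)\,|Q_n|.$$
In a slow tower every $\kappa_m$ is finite, because $E_m$ is open in $E_n\wr\Sym(L_{m,n})$. By Schreier's formula, $\delta(R_m)\le\kappa_m$.

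\begin{proposition}\label{necessary}
Let $G\le\Aut(T)$ be a finitely generated just infinite branch group such that $\overline G$ is not virtually prosolvable. Then, after relabelling the vertices of $T$, there is a perfect tower of finitely generated groups over $T$ in which $E_0$ is $\widehat G$ with its natural action.
\end{proposition}

\begin{proof}
Fix a ray $v_0,v_1,\ldots$ with $v_n\in L_n$. Let $H_n$ be the group induced by the stabilizer of $v_n$ on the subtree below $v_n$, and let $J_n$ be the image of $\Rist_G(v_n)$ in $H_n$. Then $H_n$ is finitely generated and $J_n$ is a non-abelian normal subgroup of finite index. Identify the subtrees below the children of $v_n$ with the one below $v_{n+1}$ by means of elements of $H_n$. This gives $H_n\le H_{n+1}\wr\Sym(X_n)$, with $J_{n+1}^{X_n}\le J_n$. The index is finite, so the profinite completions $E_n=\widehat{H_n}$ satisfy $E_n\le E_{n+1}\wr\Sym(X_n)$. Clearly (T2) holds.

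Let $R_n$ be the prosolvable residual of the closure of $J_n$ in $E_n$. It is perfect and normal in $E_n$, and (T1) holds because $R_{n+1}^{X_n}$ is perfect. The closed normal subgroup $R_0(n)$ of $E_0$ acts nontrivially on $T$, as otherwise $\overline G$ would be virtually prosolvable. By Lemma \ref{double} and transitivity, it contains $(J_k')^{L_k}$ for some $k$. This is a nontrivial normal subgroup of $G$, so it has finite index in $G$. Hence $R_n$ is open.

In the same way, every open normal subgroup of $E_0$ contains some $(J_k')^{L_k}$, and so contains $R_0(k)$. This proves (T3) for $m=0$. The general case follows from $R_m(n)\at v_m\le R_0(n)$.
\end{proof}

The next lemma will be used to make our groups act faithfully.

\begin{lemma}[cf. \cite{Abert}]\label{abert}
Let $U$ be a free group of finite rank, $\lambda:U\to Q_m$ a homomorphism, and $1\ne f\in U$. Then $\lambda$ lifts to a homomorphism $\theta:U\to E_m$ such that $\theta(f)$ acts nontrivially on $T_m$.
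\end{lemma}

\begin{proof}
Write $f=b_1\cdots b_k$ as a reduced word and fix a ray $\xi_0$ of $T_m$. We show, by induction on $k$, that some lift makes the rays $\xi_i=\theta(b_1\cdots b_i)(\xi_0)$, $0\le i\le k$, distinct.

Suppose $\xi_0,\ldots,\xi_{k-1}$ are distinct. Choose a vertex $v\in L_{m,n}$ that lies on $\xi_{k-1}$ and on none of the earlier rays. Replace $\theta(b_k)$ by $(r\at v)\theta(b_k)$, with $r\in R_n$. This is again a lift. It does not change $\xi_1,\ldots,\xi_{k-1}$, because $b_{k-1}\ne b_k^{-1}$. The compact group $E_n$ is transitive on the rays of $T_n$, so its open subgroup $R_n$ has infinite orbits on them. Hence $r$ can be chosen so that $\xi_k$ is new.
\end{proof}

\section{Construction of the Groups}\label{sec_construction}

In this section, we prove that every slow perfect tower is realized by a finitely generated branch group. We fix such a tower throughout.

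We first need a lemma on commutators in wreath products. Let $N$ be a normal subgroup of a group $H$, and let $g_1,\ldots,g_k\in H\wr\Sym(L)$. Let $\mathcal S$ be the graph on $L$ with an edge $(w,i)$ from $w$ to $g_i(w)$, for all $w$ and $i$. For $u=(u_1,\ldots,u_k)\in(N^L)^k$, put
$$\Theta(u)=[u_1,g_1]\cdots[u_k,g_k]\in N^L.$$

\begin{lemma}\label{transport}
Let $\mathcal T$ be a forest in $\mathcal S$ with vertex set $\Sigma$ and with one root in each component. Let $z\in N^\Sigma$.
\begin{enumerate}[\rm(i)]
\item There is $u\in(N^\Sigma)^k$ such that $\Theta(u)^{-1}z$ is supported on the roots.
\item Suppose that $z$ is supported on the roots, and that its section at each root is a product of as many commutators of elements of $N$ as that component has vertices. Then $z=\Theta(u)[\beta,\beta']$, for some $u\in((N')^\Sigma)^k$ and $\beta,\beta'\in N^\Sigma$.
\end{enumerate}
\end{lemma}

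\begin{proof}
Regard $u_i|_w$ as a variable attached to the edge $(w,i)$, and set the variables of the edges outside $\mathcal T$ equal to $1$. Then $\Theta(u)|_w$ is a product, in a fixed order, of one factor for each edge of $\mathcal T$ at $w$. This factor is the inverse of the variable if the edge starts at $w$, and a fixed $H$-conjugate of the variable if the edge ends at $w$.

(i) Work from the leaves towards the roots. At a vertex $w$ other than a root, only the variable of the edge leading towards the root is undetermined. It can be chosen so that $\Theta(u)|_w=z|_w$.

(ii) Let $\mathcal C_j$ be the set of products of $j$ commutators of elements of $N$. It is closed under inversion and under conjugation by $H$, and $\mathcal C_{i+j}=\mathcal C_i\mathcal C_j$. Let $n(w)$ be the number of descendants of $w$ in $\mathcal T$, including $w$. Working from the roots outwards, we solve
$$z|_w=\Theta(u)|_w\,\varepsilon_w,\qquad \varepsilon_w\in\mathcal C_1,$$
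in such a way that the variable of the edge joining $w$ to its parent lies in $\mathcal C_{n(w)}$.

At a root $w$, split $z|_w\in\mathcal C_{n(w)}$ into factors from $\mathcal C_{n(w')}$, one for each child $w'$ in the prescribed order, followed by one commutator. At any other vertex, the equation reads $1=\pi_1\zeta\pi_2\varepsilon_w$. Here $\zeta\in\mathcal C_{n(w)}$ is the known factor of the parent edge, and $\pi_1,\pi_2$ are products of factors of child edges. This is equivalent to $\zeta^{-1}=\pi_2\varepsilon_w\pi_1$, which is solved by splitting $\zeta^{-1}$. Finally, $(\varepsilon_w)_{w\in\Sigma}$ is a single commutator in $N^\Sigma$.
\end{proof}

We now define the finitely presented groups that approximate the group we want. Fix a level $m$, and put
$$k=\kappa_m,\qquad c=\gamma k^3+2k+1.$$
Let $U$ be the free group on \emph{label letters} $a_q$, $q\in Q_m$, and define $\lambda:U\to Q_m$ by $\lambda(a_q)=q$. A \emph{stage} at level $m$ is a finite family $(z_\alpha)_{\alpha\in I}$ of elements of $U$ whose normal closure is $\ker\lambda$. For example, the words $a_qa_{q'}a_{qq'}^{-1}$ form a stage.

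Given a stage, let $F$ be the free group on the label letters, on \emph{handle letters} $x_{\alpha,i},y_{\alpha,i}$ ($\alpha\in I$, $1\le i\le c$), and on $k(2|I|+3)$ \emph{spare letters}. Extend $\lambda$ to $F$ by sending the handle and spare letters to $1$, and let $N$ be the kernel of this extension. Let $\Lambda$ be the quotient of $F$ by the relations
\begin{equation}\label{relation}
z_\alpha=\prod_{i=1}^{c}[x_{\alpha,i},y_{\alpha,i}]\qquad(\alpha\in I),
\end{equation}
and let $M$ be the image of $N$ in $\Lambda$.

\begin{remark}\label{killed}
The relators in (\ref{relation}) lie in $N$, and the image of $N\cap U$ in $\Lambda$ is contained in $M'$.
\end{remark}

In the following proposition, the objects attached to the second stage carry the subscript $1$.

\begin{proposition}\label{step}
Given a stage at level $m$ and a word $f\in F$, there exist a stage at some level $n>m$ and a homomorphism $\varphi:F\to F_1\wr\Sym(L)$, where $L=L_{m,n}$, with the following properties.
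\begin{enumerate}[\rm(a)]
\item The induced map $\overline\varphi:F\to Q_n\wr\Sym(L)$ has image $E_m/R_m(n)$, and its reduction modulo $R_m$ is $\lambda$.
\item The map $\varphi$ induces a homomorphism $\Lambda\to\Lambda_1\wr\Sym(L)$. The image of $M$ under it is perfect and contains $(M_1')^L$.
\item If $f\notin N$, then either $\varphi(f)$ moves a vertex of $L$, or it has a section in $U_1\setminus N_1$. If $f\in U\setminus N$, then $\varphi(f)$ moves a vertex of $L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lift $\lambda|_U$ to $\theta:U\to E_m$. If $f\in U\setminus N$, use Lemma \ref{abert} to arrange that $\theta(f)$ acts nontrivially, and consider only those $n$ for which it moves a vertex of $L$.

Call a quantity \emph{small} if it is bounded by a polynomial in $\kappa_n$ that depends only on the given stage and on $f$. The argument below requires $|L|$ to exceed finitely many small quantities. Since the tower is slow, we can fix $n$ for which it does.

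Put $\overline E=E_m/R_m(n)$ and $\overline R=R_m/R_m(n)$. The group $\overline R$ is perfect and is generated by $k$ elements. By (T2), it has $t\le k$ orbits $O_1,\ldots,O_t$ on $L$, each of size $|L|/t$. The new stage will be indexed by
$$I_1=(Q_n\times Q_n)\sqcup(I\times\{1,\ldots,t\}),$$
with $z_{(q,q')}=a_qa_{q'}a_{qq'}^{-1}$. The remaining words are chosen in Step 2. The groups $U_1$, $F_1$ and $N_1$ are already determined. The number $c_1$ and the ranks of $F_1$ and $N_1$ are small.

Let $P$ be the preimage of $\overline E$ in $U_1\wr\Sym(L)$. The map $P\to\overline E$ is onto, with kernel $(N_1\cap U_1)^L$. Choose $g_1,\ldots,g_k\in P$ that map to generators of $\overline R$, and put $\Gamma=\langle g_1,\ldots,g_k\rangle$. Define $\mathcal S$ and $\Theta$ using these elements. The components of $\mathcal S$ are $O_1,\ldots,O_t$, and its degrees are at most $2k$.

\smallskip
\emph{Step 1: the map $\overline\varphi$.} Send each label letter $a$ to an element of $P$ lying over $\theta(a)R_m(n)$. Then $\varphi(z_\alpha)$ lies over $\overline R$. By Theorem \ref{width}, we can send the first $\gamma k^3$ pairs of handle letters of $\alpha$ to elements of $P$ lying over $\overline R$, in such a way that
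\begin{equation}\label{error}
\varphi(z_\alpha)=\prod_{i=1}^{\gamma k^3}[\varphi(x_{\alpha,i}),\varphi(y_{\alpha,i})]\cdot e_\alpha,\qquad e_\alpha\in(N_1\cap U_1)^L.
\end{equation}
Send the next $2k$ letters $y_{\alpha,i}$ to $g_1,\ldots,g_k,g_1,\ldots,g_k$. Send $k$ of the spare letters to $g_1,\ldots,g_k$, so that $\Gamma\le\varphi(N)$. All the remaining letters will be sent into $N_1^L$. Thus $\overline\varphi$ is now determined, and (a) and the last assertion of (c) hold.

Suppose that $f\notin N$ and that $\overline\varphi(f)$ moves no vertex. By (a), it has a nontrivial section at some vertex $w_f$. Let $\Omega$ be the set of images of $w_f$ under all prefixes of $f$, including the empty one. In all other cases, put $\Omega=\emptyset$. We shall ensure that
\begin{equation}\label{protect}
\varphi(y)|_w\in U_1\quad\text{for every letter $y$ and every $w\in\Omega$.}
\end{equation}
Then, in the former case, $\varphi(f)|_{w_f}\in U_1\setminus N_1$, which proves (c). Put $\Omega^+=\Omega\cup\bigcup_i g_i^{-1}(\Omega)$. Its size is at most $(k+1)(|f|+1)$.

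A random element of $\overline R$ takes one given vertex to another with probability at most $t/|L|$. Hence, if $t|Y||Y'|<|L|$, then some $h\in\Gamma$ has $h(Y)\cap Y'=\emptyset$. So, for a set $Y\subseteq L$ of small size, there are $h,h'\in\Gamma$ such that $Y$, $h(Y)$ and $h'(Y)$ are pairwise disjoint and the last two miss $\Omega$. We say that $h,h'$ \emph{displace} $Y$. Writing $\partial_h\beta=\beta(\beta^h)^{-1}$, we then have
\begin{equation}\label{displace}
[\partial_h\beta,\partial_{h'}\beta']=[\beta,\beta']\qquad\text{for all }\beta,\beta'\in N_1^Y.
\end{equation}

\smallskip
\emph{Step 2: the relations.} Deleting $\Omega^+$ cuts each $O_l$ into at most $2k|\Omega^+|+1$ components. So $O_l$ contains a tree with $c_1$ vertices that misses $\Omega^+$. Choose a root $w_l$ in it, and let $\Sigma$ be the set of vertices of these $t$ trees.

Apply Lemma \ref{transport}(i), for the subgroup $N_1\cap U_1$ of $U_1$, to a spanning forest of $\mathcal S$ with roots $w_1,\ldots,w_t$. We get
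$$e_\alpha=\Theta(u_\alpha)\prod_{l=1}^t z_{(\alpha,l)}\at w_l,$$
where the entries of $u_\alpha$ lie in $(N_1\cap U_1)^L$ and $z_{(\alpha,l)}\in N_1\cap U_1$. These words $z_{(\alpha,l)}$ complete the new stage.

Let $z'_{(\alpha,l)}$ be the right-hand side of the new relation (\ref{relation}) with index $(\alpha,l)$. It is a product of $c_1$ commutators of elements of $N_1$. By Lemma \ref{transport}(ii), applied to the $t$ trees,
$$\prod_{l=1}^t z'_{(\alpha,l)}\at w_l=\Theta(u'_\alpha)\,[\beta_\alpha,\beta'_\alpha],$$
where the entries of $u'_\alpha$ lie in $(N_1')^\Sigma$ and $\beta_\alpha,\beta'_\alpha\in N_1^\Sigma$.

Send the $2k$ letters $x_{\alpha,i}$ that are paired with $g_1,\ldots,g_k,g_1,\ldots,g_k$ to the entries of $u_\alpha$ and then of $u'_\alpha$. Send the last pair of handle letters of $\alpha$ to $\partial_h\beta_\alpha$ and $\partial_{h'}\beta'_\alpha$, where $h,h'$ displace $\Sigma$. These values satisfy (\ref{protect}). By (\ref{error}) and (\ref{displace}), the two sides of (\ref{relation}) have the same image in $\Lambda_1\wr\Sym(L)$.

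\smallskip
\emph{Step 3: the spare letters.} Let $s_1,\ldots,s_r$ generate $N_1$, where $r$ is small. Fix $w_0\in O_1$, and for each $w\in O_1$ fix $\tau_w\in\Gamma$ with $\tau_w(w_0)=w$. For $\mu\in\{1,\ldots,r\}^2$, we choose vertices $p_\mu,p'_\mu\in O_1\setminus\Omega^+$ such that the $p_\mu$ are distinct, the $p'_\mu$ are distinct, and
\begin{equation}\label{sidon}
\tau_{p_\mu}^{-1}(p_\nu)\ne\tau_{p'_\mu}^{-1}(p'_{\nu'})\qquad\text{unless }\nu=\nu'=\mu.
\end{equation}
To see that this is possible, choose the vertices independently and uniformly in $O_1$. Each forbidden equality involves a vertex that is independent of the others appearing in it, so it has probability $1/|O_1|$. There are at most $r^6+r^4+2r^2|\Omega^+|$ forbidden equalities, and this number is small.

Put
$$\beta_*=\prod_{\mu=(i,j)}(s_i\at w_0)^{\tau_{p_\mu}},\qquad\beta'_*=\prod_{\mu=(i,j)}(s_j\at w_0)^{\tau_{p'_\mu}}.$$
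Let $\mathcal B$ be the family consisting of $\beta_*$, $\beta_*'$ and all $\beta_\alpha,\beta'_\alpha$. Send the remaining $k(2|I|+2)$ spare letters to the elements $\partial_{g_i}\beta$, for $\beta\in\mathcal B$ and $1\le i\le k$. These satisfy (\ref{protect}), because the support of $\beta$ misses $\Omega^+$. This completes the definition of $\varphi$.

We have $\Gamma\le\varphi(N)$, and the identities
$$\partial_{hg}\beta=\partial_g\beta\,(\partial_h\beta)^g,\qquad\partial_h(\beta^g)=(\partial_g\beta)^{-1}\,\partial_{gh}\beta$$
show that
\begin{equation}\label{cobound}
\partial_h(\beta^g)\in\varphi(N)\qquad\text{for all }\beta\in\mathcal B\text{ and }g,h\in\Gamma.
\end{equation}

Fix $\mu=(i,j)$. Let $\varepsilon$ be the conjugate of $\beta_*$ by $\tau_{p_\mu}^{-1}$, and let $\varepsilon'$ be the conjugate of $\beta'_*$ by $\tau_{p'_\mu}^{-1}$. Their sections at $w_0$ are $s_i$ and $s_j$. By (\ref{sidon}), their supports meet at most in $w_0$. Let $h,h'$ displace the union of $\{w_0\}$ and these supports. By (\ref{displace}) and (\ref{cobound}),
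$$[s_i,s_j]\at w_0=[\partial_h\varepsilon,\partial_{h'}\varepsilon']\in\varphi(N)'.$$
Moreover, $\partial_h\varepsilon$ is an element of $\varphi(N)\cap N_1^L$ with section $s_i$ at $w_0$. Conjugating by such elements, we get $N_1'\at w_0\le\varphi(N)'$. The group $\varphi(F)$ normalizes $\varphi(N)'$ and is transitive on $L$. Hence
\begin{equation}\label{derived}
(N_1')^L\le\varphi(N)'.
\end{equation}

\smallskip
\emph{Step 4: perfectness.} By (\ref{derived}), it remains to show that the image of $N$ in
$$(\Lambda_1\wr\Sym(L))/(M_1')^L$$
is perfect. Let $V=(M_1/M_1')^L$, written additively. By Remark \ref{killed}, the kernel of $P\to\overline E$ dies in this quotient. So the image of $P$ is a copy of $\overline E$, and together with $V$ it generates $V\rtimes\overline E$.

Let $\mathfrak I$ be the augmentation ideal of $\mathbb Z[\overline R]$. Let $V_0$ be the $\overline E$-submodule of $V$ generated by the sets $\beta\mathfrak I$, for $\beta\in\mathcal B$. Every letter is sent into $\overline E$ or into $V_0$. The letters sent into $\overline E$ generate it, and the image of $F$ contains $V_0$ by (\ref{cobound}). So the image of $F$ is $V_0\rtimes\overline E$. By (a), the image of $N$ is $V_0\rtimes\overline R$.

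Since $\overline R$ is perfect, $\mathfrak I^2=\mathfrak I$. So $V_0\mathfrak I$ contains every $\beta\mathfrak I$. It is an $\overline E$-submodule, because $\overline R$ is normal, and hence it equals $V_0$. Therefore $V_0\rtimes\overline R$ is perfect. This proves (b).
\end{proof}

\begin{theorem}\label{main}
For every slow perfect tower over $T$, the group $E_0$ has a finitely generated dense subgroup $G$ that acts faithfully on $T$ as a just infinite branch group, and such that
$$\widehat G=E_0,\qquad\widetilde G=E_0/B,\qquad\overline G=E_0/C.$$
Thus its congruence, branch and rigid kernels are $C$, $B$ and $C/B$, respectively.
\end{theorem}

\begin{proof}
Start with any stage at level $m_0=0$ and apply Proposition \ref{step} repeatedly. We obtain stages at levels $m_0<m_1<\cdots$, with groups $U_j,F_j,N_j,\Lambda_j,M_j$, and homomorphisms $\varphi_j$. The words to which the proposition is applied are specified below. For $i\ge j$, composition gives maps
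$$\varphi_{j,i}:F_j\to F_i\wr\Sym(L_{m_j,m_i}),\qquad\overline\varphi_{j,i}:F_j\to Q_{m_i}\wr\Sym(L_{m_j,m_i}).$$

\emph{The limit groups.} We claim that, for $f\in F_j$ and $i\ge j$, some element of $E_{m_j}$ represents $\overline\varphi_{j,l}(f)$ for all $j\le l\le i$. This is clear for $i=j$. For $i>j$, use induction on $i-j$ to replace each section of $\varphi_j(f)$ by such a representative in $E_{m_{j+1}}$. By (a), the result is congruent to an element of $E_{m_j}$ modulo $R_{m_j}(m_{j+1})$. So it lies in $E_{m_j}$, and by (a) it also represents $\overline\varphi_{j,j}(f)$. This proves the claim.

By compactness and (T3), there is a unique $\theta_j(f)\in E_{m_j}$ that represents every $\overline\varphi_{j,i}(f)$. The map $\theta_j$ is a homomorphism, and $\theta_j(f)$ is obtained from $\varphi_j(f)$ by applying $\theta_{j+1}$ to the sections. By (b) and Remark \ref{killed}, $\theta_j$ sends the relators of $\Lambda_j$ into every $R_{m_j}(m_i)$. So it factors through $\Lambda_j$.

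Put
$$H_j=\theta_j(F_j),\qquad K_j=\theta_j(N_j)=H_j\cap R_{m_j},\qquad G=H_0.$$
By (b), every $K_j$ is perfect, and $K_j$ contains $(K_{j+1}')^{L}=K_{j+1}^{L}$, where $L=L_{m_j,m_{j+1}}$. The sections of $G$ at level $m_j$ lie in $H_j$. Hence
\begin{equation}\label{split}
G\cap R_0(m_j)=K_j^{L_{m_j}}.
\end{equation}
By (a), $H_j$ maps onto $E_{m_j}/R_{m_j}(m_{j+1})$ and $K_j$ maps onto $R_{m_j}/R_{m_j}(m_{j+1})$. Since $K_{j+1}^L\le K_j$ for all $j$, induction shows that $K_j$ is dense in $R_{m_j}$ and that $H_j$ is dense in $E_{m_j}$.

\emph{Faithfulness.} We choose the words so that $\theta_j(f)$ acts nontrivially on $T_{m_j}$ whenever $f\in F_j\setminus N_j$. There are countably many such pairs $(j,f)$, and those with first entry $j$ are known once the $j$-th stage is built. By a diagonal enumeration, we can reserve for each pair two consecutive steps $i,i+1$ with $i\ge j$.

As $\overline\varphi_{j,i}(f)\ne1$, either $\varphi_{j,i}(f)$ moves a vertex, or it has a section outside $N_i$. In the second case, use this section as the word in step $i$. By (c), either it moves a vertex, or it has a section in $U_{i+1}\setminus N_{i+1}$. In the second case, use that section as the word in step $i+1$; then it moves a vertex. In all cases, $\theta_j(f)$ acts nontrivially.

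Now suppose that $h\in H_j$ acts trivially. Then so do its sections at every level $m_i$, so they lie in $R_{m_i}$. By (T3), $h=1$. Thus every $H_j$ acts faithfully.

\emph{The completions.} The group $G$ is finitely generated and dense in $E_0$. So it is level-transitive and $\overline G=E_0/C$. By (\ref{split}), it is a branch group.

A nontrivial normal subgroup of $G$ moves a vertex of some level $m_j$. By Lemma \ref{double} and transitivity, it contains $(K_j')^{L_{m_j}}=G\cap R_0(m_j)$. Hence $G$ is just infinite, and its profinite topology is the one induced from $E_0$. So $\widehat G=E_0$.

Finally, let $v\in L_{m_j}$. Since $H_j$ acts faithfully, $\Rist_G(v)=G\cap(E_{m_j}\at v)$. We show that its closure is $E_0\cap(E_{m_j}\at v)$. Let $s\at v\in E_0$. Choose $g\in G$ congruent to $s\at v$ modulo $R_0(m_j)$. The sections of $g$ at the other vertices of level $m_j$ lie in $K_j$, so by (\ref{split}) we may assume that they are trivial. Then $g\in\Rist_G(v)$ and $s\at v\in g\,(R_{m_j}\at v)$. As $K_j\at v$ is dense in $R_{m_j}\at v$, the element $s\at v$ lies in the closure of $\Rist_G(v)$. Therefore the branch kernel is $B$.
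\end{proof}

\section{Congruence and Rigid Kernels}\label{sec_kernels}

In this section, we apply Theorem \ref{main}, first with a prescribed closure on a regular tree, and then on trees of growing degree.

Let $T$ be the $d$-regular tree over $X$. We call a closed, self-similar, level-transitive, finitely generated subgroup $\mathcal G$ of $\Aut(T)$ \emph{admissible} if it has a perfect open normal subgroup $\mathcal R$ with $\mathcal R^X\le\mathcal R$.

\begin{lemma}\label{admissible}
The following groups are admissible.
\begin{enumerate}[\rm(i)]
\item Every closed self-similar regular branch group that is finitely generated and just infinite as a profinite group, and is not virtually prosolvable.
\item The infinitely iterated wreath product of $\Alt(d)$, for $d\ge5$.
\item The closure of the group $G_d$ of \cite{SK}, for odd $d\ge5$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $J$ be an open subgroup with $J^X\le J$, and let $J_0$ be its normal core. Then $J_0^X$ is normal and lies in $J$, so $J_0^X\le J_0$. The prosolvable residual $\mathcal R$ of $J_0$ is a nontrivial closed normal subgroup of $\mathcal G$, so it is open. It contains the perfect group $\mathcal R^X$.

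(ii) This group is two-generated by \cite{Bhattacharjee}. Take $\mathcal R=\mathcal G$.

(iii) Let $\mathcal G$ be the group of all $g\in\Aut(T)$ with the following property: for every vertex $u$, an even number of the sections $g|_{ux}$, $x\in X$, induce odd permutations of $X$. The generators of $G_d$ lie in $\mathcal G$. The group induced by $\mathcal G$ on level $k+1$ has order
$$d!^{(d^{k+1}-1)/(d-1)}\big/\,2^{(d^k-1)/(d-1)}.$$
By \cite[Section 5]{SK}, the group induced by $G_d$ has the same order. So $\mathcal G=\overline{G_d}$.

Let $\mathcal R$ consist of the elements of $\mathcal G$ that induce an even permutation of $X$. Then $\mathcal R^X\le\mathcal R$. The quotient $\mathcal R/\mathcal R^X$ is the semidirect product of the sum-zero submodule of $\mathbb F_2^d$ with $\Alt(d)$, which is perfect. Each $\mathcal R/\mathcal R^{X^n}$ is an iterated extension of powers of this group, so $\mathcal R$ is perfect.
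\end{proof}

For an admissible group, the orbits of $\mathcal R$ on a given level have equal size, and this size tends to infinity with the level. Fix $k_0$ such that the orbits on level $k_0$ have at least three points.

\begin{theorem}\label{products}
Let $\mathcal G$ be admissible, let $Q$ be a finite group, and let $\Pi_1,\Pi_2,\ldots$ be finite perfect groups, possibly trivial. Put $f_j=|Q||\Pi_1|\cdots|\Pi_{j-1}|$, and let $0=n_0<n_1<\cdots$ satisfy
$$n_j\ge n_{j-1}+f_j+\delta(\Pi_j)+k_0.$$
Then there is a finitely generated just infinite branch group with closure $\mathcal G$ and trivial branch kernel, whose congruence kernel and rigid kernel are isomorphic to
$$Q\times\prod_{j\ge1}\Pi_j^{\,d^{n_j}}.$$
\end{theorem}

\begin{proof}
Let $D_n=\prod_{n_j>n}\Pi_j^{X^{n_j-n}}$, on which $\mathcal G$ acts by permuting coordinates, and let $Z_n=Q\times\prod_{n_j\le n}\Pi_j$. Put
$$E_n=Z_n\times(D_n\rtimes\mathcal G),\qquad R_n=D_n\rtimes\mathcal R.$$
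Embed $E_n$ in $E_{n+1}\wr\Sym(X)$ as follows. On $Z_n$ use the diagonal map, on $D_n$ restrict to the subtrees below the first level, and on $\mathcal G$ use self-similarity. This is a perfect tower, and $C=Q\times D_0$.

Let $n\ge1$ and $v\in L_n$. Because the embeddings are diagonal on the groups $Z_n$, an element of $E_0\cap(E_n\at v)$ has trivial components in $Q$ and in the factors with $n_j<n$. It also fixes the $n$-th level. Hence $B=1$.

It remains to check slowness. Take $n=n_{j-1}+f_j$, so that $|Z_n|=f_j$. We show that $D_n\rtimes\mathcal G$ is generated by $\mathcal G$ and one more element.

The vertices $u_l=1^l2$, $l\ge0$, are pairwise incomparable. For each $i\ge j$, assign to the members $q$ of a minimum generating set of $\Pi_i$ distinct integers $l$ with
$$n_i-n-k_0-\delta(\Pi_i)\le l<n_i-n-k_0.$$
These intervals are disjoint and consist of nonnegative integers. Place $q$ at a vertex $w$ of level $n_i-n$ below $u_l$. Let $b\in D_n$ be the product of all these elements $q\at w$, and let $H$ be the closed subgroup generated by $b$ and $\mathcal G$.

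For $r\in\mathcal R\at u_l$, we have $[b,r]=(q^{-1}\at w)(q\at r(w))$, and $r(w)$ takes at least two values other than $w$. Conjugating by $\mathcal G$, we may move $w$ to a fixed vertex $w_0$. Thus the intersection of $H$ with the $i$-th factor of $D_n$ projects onto $\Pi_i$ at $w_0$. It also contains $[q^{-1},q'^{-1}]\at w_0$ for any two of the generators $q,q'$, since we can take their second vertices to be different. As $\Pi_i$ is perfect, $H$ contains $\Pi_i\at w_0$, and hence the whole factor. So $H=D_n\rtimes\mathcal G$.

We conclude that
$$\kappa_n\le f_j\,[\mathcal G:\mathcal R]\,(f_j+\delta(\mathcal G)+1).$$
Since $f_j\le n$ and $|L_n|=d^n$, the tower is slow. Now apply Theorem \ref{main}.
\end{proof}

Taking all the $\Pi_j$ to be trivial, we get the following.

\begin{corollary}\label{finite}
Let $\mathcal G$ be admissible. For every finite group $Q$, there is a finitely generated just infinite branch group $G$ with $\overline G=\mathcal G$ and $\widehat G=\widetilde G\cong Q\times\mathcal G$, whose congruence kernel and rigid kernel are $Q$. In particular, $\mathcal G$ is the profinite completion of a finitely generated branch group with the congruence subgroup property.
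\end{corollary}

For example, let $d\ge5$ be odd. Although $G_d$ has a non-torsion rigid kernel, there is a finitely generated branch group with the congruence subgroup property that has the same closure, and so the same Hausdorff dimension.

\begin{corollary}\label{universal}
Every admissible group is the closure of a finitely generated just infinite branch group whose congruence kernel equals its rigid kernel, is two-generated, and contains a closed copy of every second countable profinite group.
\end{corollary}

\begin{proof}
For fixed $m$, the group $\Alt(k)^m$ is two-generated when $k$ is large enough \cite{Dixon,Hall}. In Theorem \ref{products}, take $Q=1$ and $\Pi_j=\Alt(k_j)$, with $5\le k_1<k_2<\cdots$. Since $\delta(\Pi_j)=2$, we can choose $n_j$ first and then choose $k_j$ so that $\Pi_j^{d^{n_j}}$ is two-generated. The product of these groups is two-generated, because different factors have no common composition factor. A second countable profinite group embeds in a product of countably many finite groups, and hence in $\prod_j\Alt(k_j)$.
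\end{proof}

Not every profinite group is itself a kernel, as the following remark shows.

\begin{remark}
In both $\widehat G$ and $\widetilde G$, the closure of $\Rist_G(\widehat n)$ is the direct product of the closures of the groups $\Rist_G(v)$, $v\in L_n$. An element of this product acts trivially on $T$ if and only if each of its components does. So, for every $n$, the congruence kernel and the rigid kernel each have an open subgroup that is a direct product of $|L_n|$ isomorphic groups. For instance, $\mathbb Z_p$ is never one of these kernels.
\end{remark}

Up to retracts, however, there is no restriction.

\begin{theorem}\label{retract}
A profinite group $K$ is a retract of the rigid kernel of a finitely generated branch group if and only if it is second countable. In that case, the branch group can be taken to be just infinite, with trivial branch kernel.
\end{theorem}

\begin{proof}
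A rigid kernel is the inverse limit of a sequence of finite groups, so its retracts are second countable.

Conversely, let $K=K_0\ge K_1\ge\cdots$ be open normal subgroups with trivial intersection. Put $Q_n=K/K_n$ and $D_n=K_n/K_{n+1}$. Choose $X_n$ of size $(5|Q_{n+1}|)^{n+1}$. Let $W_n\le\Aut(T_n)$ be the iterated wreath product of the groups $\Alt(X_i)$, $i\ge n$. It is two-generated by \cite{Bhattacharjee}. Define
$$Y_n=\Big\{(q_x)\in D_n^{X_n}:\prod_xq_x\in D_n'\Big\},\qquad P_n=Y_n\cdot\operatorname{diag}(Q_{n+1})\le Q_{n+1}^{X_n}.$$
As $|D_n|$ divides $|X_n|$, we have $\operatorname{diag}(D_n)\le Y_n$. Hence $P_n\cap D_n^{X_n}=Y_n$. The entries of any tuple in $P_n$ are congruent modulo $D_n$.

Choose $b_n\in Y_n$ that has every element of $D_n$ as an entry, and has two further trivial entries. For a suitable $3$-cycle $\sigma$, the commutator $[b_n,\sigma]$ has entries $q^{-1}$ and $q$ in two places and is trivial elsewhere, where $q\in D_n$ is arbitrary. Tuples of this form generate $Y_n$: their commutators give $(D_n')^{X_n}$, and modulo this subgroup the assertion is clear. So $Y_n$ is generated by the $\Alt(X_n)$-conjugates of the elements $[b_n,\sigma]$. In particular, $Y_n\rtimes\Alt(X_n)$ is perfect.

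Let $C_n$ be the group of functions from the boundary of $T_n$ to $K$ with the following property. For every $i\ge n$ and $v\in L_{n,i}$, the function is constant modulo $K_{i+1}$ on the rays through each child of $v$, and these constants form a tuple in $P_i$. With the topology of uniform convergence, $C_n$ is profinite. It contains the constant functions, and each of its elements is constant modulo $K_n$. Let $C_n^0$ be the subgroup of functions with values in $K_n$, and put
$$E_n=C_n\rtimes W_n,\qquad R_n=C_n^0\rtimes W_n.$$
Restriction to subtrees makes this a tower, with
$$E_n/R_n=Q_n,\qquad R_n/R_{n+1}^{X_n}=Y_n\rtimes\Alt(X_n).$$
Each $R_m/R_m(n)$ is an iterated extension of perfect groups, so the tower is perfect.

To check slowness, lift $b_i$ to a function $\tilde b_i\in C_i^0$ that is constant on the rays through each vertex of the first level. Choose pairwise incomparable vertices $v_i\in L_{n,i}$ for $i>n$, and put $b=\prod_{i>n}\tilde b_i\at v_i\in R_n$. For $\sigma\in\Alt(X_i)$, we have
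$$[b,\sigma\at v_i]=[\tilde b_i,\sigma]\at v_i.$$
So the group generated by $W_n$, $\tilde b_n$ and $b$ covers every quotient $R_n(i)/R_n(i+1)$, and is therefore dense in $R_n$. Thus $\kappa_n\le|Q_n|(|Q_n|+4)$. As $|L_n|\ge(5|Q_n|)^n$, the tower is slow.

Here $C=C_0$. If $n\ge1$ and a function in $C_0$ is trivial outside the rays through a single vertex of level $n$, then the definition of $P_{n-1}$ forces its values to lie in $K_{n-1}$. Hence $B=1$. By Theorem \ref{main}, $C_0$ is the congruence kernel and the rigid kernel of a finitely generated just infinite branch group. The constant functions form a copy of $K$ in $C_0$, and evaluation at any ray is a retraction onto it.
\end{proof}

\end{document}
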